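# The size and sign of Kudla–Rapoport intersection numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the arithmetic intersection numbers of special divisors on unramified unitary Rapoport–Zink spaces of any dimension. We give an asymptotic formula for these numbers as the residue field grows, and an optimal range in which they do not vanish. For a random hermitian lattice we compute their first two moments. We also show that their distribution has tail exponent exactly 4, uniformly in the rank $n\ge2$.

## 1. Introduction

### 1.1. Background

Kudla and Rapoport [KR] conjectured that the intersection number of $n$ special divisors on the unitary Rapoport–Zink space of signature $(1,n-1)$ is the central derivative of a local density. They proved this for zero-dimensional intersections, and Terstiege [Te] treated $n=3$. Li and Zhang [LZ] proved the conjecture in general. Their theorem is a main local input to the arithmetic inner product formula of Li–Liu [LL]. Later work formulates or proves analogous identities at ramified primes [HLSY], at Iwahori level [CHLZ], and with Hecke correspondences [Ho].

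We ask what these intersection numbers look like. They are Euler characteristics of improper intersections, so they may be negative or zero. The lattice-counting formula of Cho–Yamauchi ([CY], [LZ, Corollary 3.5.3]) does not show their size or sign, because its terms cancel heavily. For example, a vertex lattice of odd type $t$ gives terms of degree $t(t-1)/2$ in the size $q$ of the residue field. We will see that their sum has degree $(t^2-1)/4$.

### 1.2. The leading term

Let $p$ be odd. Let $F/F_0$ be an unramified quadratic extension of $p$-adic fields, and let $F_0$ have uniformizer $\varpi$ and residue field $\mathbb F_q$. Let $\mathcal N_n$ be the Rapoport–Zink space and $\mathbb V_n$ the nonsplit hermitian space of [LZ, §2]. For a lattice $L\subseteq\mathbb V_n$ with basis $x_1,\dots,x_n$, put
$$\operatorname{Int}(L)=\chi\big(\mathcal N_n,\mathcal O_{\mathcal Z(x_1)}\otimes^{\mathbb L}\cdots\otimes^{\mathbb L}\mathcal O_{\mathcal Z(x_n)}\big).$$

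Assume that $L$ is integral. Write $L^\vee/L\simeq\bigoplus_iO_F/\varpi^{\lambda_i}$ with $\lambda_1\ge\dots\ge\lambda_n\ge0$, and put $\lambda_i=0$ for $i>n$. We call $\lambda$ the *invariants* of $L$. The valuation $\operatorname{val}(L)=|\lambda|=\sum_i\lambda_i$ is odd. Set
$$m_i=\lambda_i-\lambda_{i+1},\qquad d=d(\lambda)=\sum_i i^2m_i,\qquad \delta=\sum_i\lfloor i^2/4\rfloor\, m_i .$$

Since $|\lambda|=\sum_i i\,m_i$ is odd, the number of odd $t$ with $m_t$ odd is itself odd. List these indices as $t_0<t_1<\dots<t_{2g}$. For $0\le a\le g$, delete $t_{2a}$ and group the remaining indices into consecutive pairs. Let $J_a$ be the set of even integers lying between the two members of some pair. Define
$$c_a=\sum_{j\in J_a}(m_j+1),\qquad c=\min_a c_a,\qquad \epsilon=(-1)^{m_3+m_7+m_{11}+\cdots}.$$

**Theorem 1.2.1.** *The number $\operatorname{Int}(L)$ is a polynomial in $q$ with integer coefficients depending only on $\lambda$. Moreover:*

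(i) *Up to terms of degree less than $\delta-c$, it equals*
$$\epsilon\,\Big(\sum_{a:\ c_a=c}(-1)^{\#J_a}\,\frac{m_{t_{2a}}+1}{2}\Big)\,q^{\delta-c}.$$

(ii) *Its constant term is $(\operatorname{val}(L)+1)/2$. In particular, $\operatorname{Int}(L)\ne0$ if $\operatorname{val}(L)<2q-1$. For every $n\ge3$ there is an integral $L$ with $\operatorname{val}(L)=2q-1$ and $\operatorname{Int}(L)=0$.*

(iii) *For all $q$ and $L$ we have $|\operatorname{Int}(L)|\le e^{6\sqrt d}\,q^{\delta}\le e^{6\sqrt d}\,q^{d/4}$.*

**Example 1.2.2.** If $g=0$, the leading term is
$$(-1)^{(t_0-1)/2}\,\tfrac12(m_{t_0}+1)\,q^{\delta}.$$
For $\lambda=(3,2,2,1,1)$ we have $\delta=8$, $J_0=\{4\}$ and $J_1=\{2\}$, and the leading term is $2q^7$. In general, (i) gives the degree and the sign for large $q$ whenever its coefficient is nonzero. This always holds when the minimum $c$ is attained only once.

### 1.3. Random lattices

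Choose $T\in\operatorname{Herm}_n(O_F)$ according to the Haar probability measure, and let $L_T$ be the lattice with Gram matrix $T$. Put $I_n=\operatorname{Int}(L_T)$ if $\operatorname{val}(\det T)$ is odd. Otherwise $\mathbb V_n$ does not represent $T$, and we put $I_n=0$. Write
$$y=-q^{-1},\qquad (x)_k=\prod_{i=1}^k(1-x^i).$$

**Theorem 1.3.1 (tails).** *There is an absolute constant $C$ such that, for all $n$, all $q$ and all $R\ge2$,*
$$\mathbb P(|I_n|\ge R)\le R^{-4}\exp\big(C\sqrt{\log R}\big).$$
*In the other direction,*
$$\mathbb P(I_n\ge R)\ge\tfrac13q^{-5}R^{-4}\quad(n\ge2),\qquad \mathbb P(I_n\le-R)\ge\tfrac13q^{-9}R^{-4}\quad(n\ge3).$$
*Hence, for $n\ge2$ and $s>0$, the moment $\mathbb E|I_n|^s$ is finite if and only if $s<4$. As $n\to\infty$, the law of $I_n$ converges, together with its absolute moments of order $s<4$.*

**Theorem 1.3.2 (mean values).** *We have*
$$\mathbb E(I_n)=\frac1{(y)_n}\sum_{i=1}^n\frac{(-1)^{i-1}q^i}{q^{2i}-1},\qquad
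\mathbb E(I_n^2)=\frac{(y)_{2n}}{(y)_n^2\,(y^2)_n}\sum_{i=1}^n\frac{(-1)^{i-1}q^i(q^{2i}+1)}{(q^{2i}-1)^2}.$$
*For every odd $v\ge1$, the mean of $I_n$ conditioned on $\operatorname{val}(\det T)=v$ is positive.*

**Remark 1.3.3.** These results are consequences of [LZ] and fall well short of it in importance. They make no progress on the main open problems nearby, such as the positivity of heights of arithmetic theta lifts, or modularity in Chow groups in higher signature or with coefficients (see [GT], [Li]).

### 1.4. Strategy of the proof

The Siegel series of $L$ is the generating polynomial for the subgroups of an abelian $Q$-group of type $\lambda$, evaluated at $Q=-q$ (Proposition 2.3.1). This expression has no terms of degree above $\delta$, which gives the upper bounds.

Further cancellation occurs at the center of the functional equation. To control it, we expand the Siegel series over walks on $\mathbb Z$ and cut each walk at its returns to $0$. Summing over the pieces gives a product in which every factor of odd parity vanishes exactly at the center. Only products with a single odd factor contribute to the derivative, and this leads to the sets $J_a$.

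Several ingredients are known in other forms.

- Proposition 2.3.1 is a form of Hironaka's explicit formula [Hi1]. Compare also the Springer-theoretic description in [FYZ].
- The recursion (2.2.2) is a hermitian analogue of Katsurada's recursion [Ka1].
- Proposition 5.1.1 is essentially the local Rankin–Selberg computation of [Ka2]. Theorem 1.3.2 should therefore be viewed as a short consequence of that computation and [LZ].
- The law of $\lambda$ in Lemma 4.1.1 is studied in [Le].

We include proofs in our normalization. The statements we believe to be new are Theorems 1.2.1 and 1.3.1.

### 1.5. The structure of the paper

In §2 we compare Siegel series with subgroup counts and prove parts (ii) and (iii) of Theorem 1.2.1. Part (i) is proved in §3, Theorem 1.3.1 in §4, and Theorem 1.3.2 in §5.

### 1.6. Notation on partitions

We write $\lambda'$ for the conjugate partition and $\lambda^\flat=(\lambda_2,\lambda_3,\dots)$. Since $m_i$ counts the parts of $\lambda'$ equal to $i$,
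$$d=\sum_{j\ge1}(\lambda_j')^2,\qquad\delta=\sum_{j\ge1}\lfloor(\lambda_j')^2/4\rfloor .$$
In particular $|\lambda|\le d$, $\lambda_1'\le\sqrt d$ and $d\equiv|\lambda|\pmod 2$.

The number of partitions of $k$ is at most $e^{\pi\sqrt{2k/3}}$, and $d+1\le e^{\sqrt d}$. So there are at most $e^{4\sqrt d}$ partitions of size at most $d$.

We put $\binom ab_x=(x)_a/\big((x)_b(x)_{a-b}\big)$. Since $q\ge3$, for $j\ge1$ we have
$$(1+q^{-j})(1-q^{-j-1})>1>(1-q^{-j})(1+q^{-j-1}).$$
Grouping consecutive factors of $(y)_k$ in the two possible ways gives the first estimate below. The second follows from $\sum_{i\ge1}9^{-i}=1/8$.
$$1\le(y)_k\le\tfrac43,\qquad\tfrac78\le(y^2)_k\le1.\tag{1.6.1}$$

## 2. Local densities and subgroups

### 2.1. Local Siegel series

Let $\operatorname{Den}(X,L)\in\mathbb Z[X]$ be the normalized Siegel series of an integral hermitian lattice [LZ, §3.2]. We use the following four results.

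(a) If $L\subseteq\mathbb V_n$ has rank $n$, then $\operatorname{Int}(L)=-\frac{d}{dX}\big|_{X=1}\operatorname{Den}(X,L)$. This is [LZ, Theorem 3.4.1].

(b) We have $\operatorname{Den}(X,L)=(-X)^{\operatorname{val}(L)}\operatorname{Den}(X^{-1},L)$. See [Hi2] and [LZ, §3.2].

(c) If $L$ has rank one, then $\operatorname{Den}(X,L)=\sum_{i=0}^{\operatorname{val}(L)}(-X)^i$. This is [LZ, Example 3.5.2].

(d) Suppose $x\perp L^\flat$ and the valuation of $(x,x)$ exceeds all invariants of $L^\flat$. Then
$$\operatorname{Den}(X,L^\flat+\langle x\rangle)=X^2\operatorname{Den}(X,L^\flat+\langle\varpi^{-1}x\rangle)+(1-X)\operatorname{Den}(-qX,L^\flat).$$
See [Te, Theorem 5.1] and [LZ, Proposition 3.7.1].

### 2.2. Counting subgroups

For a prime $Q$, let $M_\lambda=\bigoplus_i\mathbb Z/Q^{\lambda_i}$. Define
$$D_\lambda(z)=D_\lambda(z;Q)=\sum_{N\subseteq M_\lambda}z^{\ell(N)},$$
where $N$ runs over subgroups and $\ell$ denotes length. By Birkhoff's formula [Bu, §1.4], the number of subgroups of type $\nu\subseteq\lambda$ is
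$$\prod_{j\ge1}Q^{\nu_j'(\lambda_j'-\nu_j')}\binom{\lambda_j'-\nu_{j+1}'}{\nu_j'-\nu_{j+1}'}_{1/Q}.\tag{2.2.1}$$
This is a polynomial in $Q$ with integer coefficients, so we may regard $D_\lambda$ as an element of $\mathbb Z[z,Q]$. Pontryagin duality gives $D_\lambda(z)=z^{|\lambda|}D_\lambda(1/z)$.

**Lemma 2.2.1.** *We have*
$$(1-z)D_\lambda(z)=D_{\lambda^\flat}(Qz)-z^{|\lambda|+1}D_{\lambda^\flat}(Q/z).\tag{2.2.2}$$

*Proof.* Let $\lambda^+=(\lambda_1+1,\lambda_2,\dots)$, and write $M_{\lambda^+}=C\oplus M_{\lambda^\flat}$ with $C$ cyclic. The subgroups that do not project onto $C$ are exactly the subgroups of $QC\oplus M_{\lambda^\flat}\simeq M_\lambda$.

A subgroup that projects onto $C$ is specified by its intersection $N$ with $M_{\lambda^\flat}$ and a homomorphism $C\to M_{\lambda^\flat}/N$. Its length is $\lambda_1+1+\ell(N)$. Since $\lambda_1\ge\lambda_2$, there are $Q^{|\lambda^\flat|-\ell(N)}$ such homomorphisms. Using duality for $\lambda^\flat$, we obtain
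$$D_{\lambda^+}(z)=D_\lambda(z)+z^{|\lambda|+1}D_{\lambda^\flat}(Q/z).$$
Replace $z$ by $1/z$ and multiply by $z^{|\lambda|+1}$. This gives $D_{\lambda^+}(z)=zD_\lambda(z)+D_{\lambda^\flat}(Qz)$. Comparing the two expressions proves the lemma. ∎

### 2.3. The comparison

**Proposition 2.3.1.** *If $L$ has invariants $\lambda$, then $\operatorname{Den}(X,L)=D_\lambda(-X;-q)$. If moreover $|\lambda|$ is odd, then*
$$\operatorname{Int}(L)=\frac{\partial D_\lambda}{\partial z}(-1;-q).\tag{2.3.1}$$

*Proof.* We induct on the rank, starting from (c). Write $L$ as an orthogonal sum $L^\flat+\langle x\rangle$, where $(x,x)$ has valuation $\lambda_1$. Put $v=|\lambda|$ and $L^+=L^\flat+\langle\varpi x\rangle$. By (d),
$$\operatorname{Den}(X,L^+)=X^2\operatorname{Den}(X,L)+(1-X)\operatorname{Den}(-qX,L^\flat).$$
Replace $X$ by $1/X$, multiply by $(-X)^{v+2}$, and apply (b). This gives
$$\operatorname{Den}(X,L^+)=\operatorname{Den}(X,L)+(1-X)(-X)^{v+1}\operatorname{Den}(-q/X,L^\flat).$$
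Eliminating $\operatorname{Den}(X,L^+)$, we find
$$(1+X)\operatorname{Den}(X,L)=\operatorname{Den}(-qX,L^\flat)-(-X)^{v+1}\operatorname{Den}(-q/X,L^\flat).$$
This is the recursion (2.2.2) at $z=-X$ and $Q=-q$, so the first assertion follows. The second then follows from (a). ∎

In particular, $\operatorname{Int}(L)$ is an integer polynomial in $q$ depending only on $\lambda$.

Write $D_\lambda(z;-q)=\sum_kb_k(\lambda)z^k$. When $|\lambda|$ is odd, duality gives $D_\lambda(-1)=0$. Differentiating (2.2.2) at $z=-1$ then yields
$$\operatorname{Int}(L)=\sum_{k\ge0}\Big(\frac{|\lambda|+1}2-k\Big)\,b_k(\lambda^\flat)\,q^k.\tag{2.3.2}$$

### 2.4. Proof of Theorem 1.2.1 (ii) and (iii)

Since $b_0=1$, the constant term of (2.3.2) is $(|\lambda|+1)/2$. If $|\lambda|<2q-1$, this is nonzero modulo $q$.

For $\lambda=(2q-3,1,1)$, the coefficients $b_k(\lambda^\flat)$ are $1,\,1-q,\,1$. Hence
$$\operatorname{Int}(L)=q-q(q-1)^2+q^2(q-2)=0.$$
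Appending zeros to $\lambda$ does not change $D_\lambda$, so this example exists for all $n\ge3$. This proves (ii).

Now put $Q=-q$ in (2.2.1). The total power of $Q$ has absolute value at most $q^\delta$. By (1.6.1), each binomial factor lies in $(0,4/3]$. Such a factor equals $1$ unless $\nu_j'>\nu_{j+1}'$, and this happens for at most $\nu_1'\le\sqrt d$ values of $j$. There are at most $e^{4\sqrt d}$ choices of $\nu$. Therefore, for every $\lambda$,
$$\sum_k|b_k(\lambda)|\le e^{5\sqrt d}q^\delta.\tag{2.4.1}$$
Since $D_\lambda$ has degree $|\lambda|\le e^{\sqrt d}$ in $z$, part (iii) follows from (2.3.1). ∎

## 3. The leading term

### 3.1. An expansion over walks

Appending a zero to $\lambda$ if necessary, we assume that $n$ is even. A *walk* is a sequence $h=(h_0,\dots,h_n)$ with $h_0=0$ and $h_i-h_{i-1}=\pm1$.

**Lemma 3.1.1.** *We have*
$$x^{-|\lambda|}D_\lambda(x^2)=Q^\delta\sum_h\prod_{i=1}^nw_i(h;x),\qquad w_i(h;x)=\frac{Q^{-m_i\lfloor h_i^2/4\rfloor}\,x^{-m_ih_i}}{1-(Q^{h_{i-1}}x^2)^{h_i-h_{i-1}}}.$$

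*Proof.* By duality, (2.2.2) can be written as
$$D_\lambda(z)=\frac{D_{\lambda^\flat}(Qz)}{1-z}+\frac{z^{\lambda_1}Q^{|\lambda^\flat|}D_{\lambda^\flat}(z/Q)}{1-z^{-1}}.$$
Iterate this $n$ times. Record each choice of the first summand as an up step and each choice of the second as a down step. Before step $i$ the argument is $Q^{h_{i-1}}z$, which gives the stated denominators. A down step at position $i$ contributes the numerator $(Q^{h_{i-1}}z)^{\lambda_i}Q^{\lambda_{i+1}+\dots+\lambda_n}$.

Let $\alpha_i$ and $\beta_i$ count the up and down steps among the first $i$ steps. In the total exponent of $Q$, the coefficient of $\lambda_i$ is $\beta_{i-1}$ if step $i$ goes up. It is $\beta_{i-1}+h_{i-1}=\alpha_{i-1}$ if step $i$ goes down. In both cases it equals $\alpha_i\beta_i-\alpha_{i-1}\beta_{i-1}$. Summing by parts, and using $h_i\equiv i\pmod2$, the exponent is
$$\sum_im_i\alpha_i\beta_i=\sum_im_i\,\frac{i^2-h_i^2}4=\delta-\sum_im_i\lfloor h_i^2/4\rfloor .$$
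Finally, put $z=x^2$ and divide by $x^{|\lambda|}$. The exponent of $x$ becomes $-\sum_i\lambda_i(h_i-h_{i-1})=-\sum_im_ih_i$. ∎

### 3.2. Cutting at the returns to zero

A subset $J\subseteq\{2,4,\dots,n\}$ divides $\{1,\dots,n\}$ into *blocks*, by cutting after each even $j\notin J$. For a block $B$, put
$$k(B)=\#(J\cap B),\qquad c(B)=\sum_{j\in J\cap B}(m_j+1),\qquad o(B)=\sum_{t\in B\text{ odd}}m_t .$$

Consider the walks for which $J=\{j\text{ even}:h_j\ne0\}$. Such a walk is given by an independent choice on each block, and it does not change sign within a block. Let $f_B(x)$ be the sum of $\prod_{i\in B}w_i(h;x)$ over the nonnegative choices on $B$. Since $w_i(-h;x)=w_i(h;x^{-1})$, we obtain
$$x^{-|\lambda|}D_\lambda(x^2)=Q^\delta\sum_J\prod_BF_B(x),\qquad F_B(x)=f_B(x)+f_B(x^{-1}).\tag{3.2.1}$$
Write $\mathbf i=\sqrt{-1}$.

**Lemma 3.2.1.** (i) *If $o(B)$ is odd, then $F_B(\mathbf i)=0$.*

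(ii) *The function $F_B$ is holomorphic in $(x,Q^{-1})$ near $(\mathbf i,0)$. With $M=o(B)+2c(B)+1$, it satisfies*
$$F_B(x)=(-1)^{k(B)}Q^{-c(B)}\Big(\frac{x^M-x^{-M}}{x-x^{-1}}+O(Q^{-1})\Big).$$

*Proof.* Since $h_i\equiv i\pmod 2$, we have $f_B(-x)=(-1)^{o(B)}f_B(x)$. As $\mathbf i^{-1}=-\mathbf i$, this proves (i).

For (ii), consider a nonnegative choice on $B$, and expand the denominators near $x=\pm\mathbf i$.

- The first step gives $(1-x^2)^{-1}$.
- An up step from height $r\ge1$ gives $-Q^{-r}x^{-2}(1+O(Q^{-1}))$.
- A down step gives $1+O(Q^{-1})$.

The order of the corresponding term in $Q^{-1}$ is therefore
$$\sum_{i\in B}m_i\lfloor h_i^2/4\rfloor+\sum_{\text{up steps }i\in B}h_{i-1}.$$

The first sum is at least $\sum_{j\in J\cap B}m_j$. To bound the second, write $k=k(B)$. Either the block has $2k+2$ steps and ends at height $0$, or it is the last block, has $2k$ steps, and ends at height at least $2$. In both cases there are at least $k$ up steps after the first one, and each starts at height at least $1$.

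So the order is at least $c(B)$. Equality forces $h_t=1$ for all odd $t\in B$ and $h_j=2$ for all $j\in J\cap B$. This unique choice has leading term
$$(-1)^kQ^{-c(B)}\,\frac{x^{-o(B)-2c(B)}}{1-x^2}.$$
Adding its image under $x\mapsto x^{-1}$ proves (ii). ∎

### 3.3. Proof of Theorem 1.2.1 (i)

Put $Q=-q$, $v=|\lambda|$ and $o=\sum_{t\text{ odd}}m_t$. Both $v$ and $o$ are odd. Call a block *odd* if $o(B)$ is odd.

By (2.3.1), we obtain $\operatorname{Int}(L)$ by applying $x\frac d{dx}$ to (3.2.1) at $x=\mathbf i$ and multiplying by $-\mathbf i^v/2$. By Lemma 3.2.1 (i), only the sets $J$ with exactly one odd block contribute. Call these sets *admissible*.

By Lemma 3.2.1 (ii), a block with $o(B)$ even satisfies
$$F_B(\mathbf i)=(-1)^{k(B)+o(B)/2}\,q^{-c(B)}\big(1+O(q^{-1})\big),$$
and an odd block satisfies
$$\mathbf i\,F_B'(\mathbf i)=\mathbf i^{-1}(-1)^{k(B)+(o(B)+1)/2}\,M\,q^{-c(B)}\big(1+O(q^{-1})\big).$$
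Let $c(J)=\sum_{j\in J}(m_j+1)$, and let $M(J)$ be the value of $M$ for the odd block. An admissible $J$ then contributes
$$(-1)^{\delta+(v+o)/2+1}\,(-1)^{\#J}\,\frac{M(J)}2\,q^{\delta-c(J)}\big(1+O(q^{-1})\big).\tag{3.3.1}$$

We next identify the first sign. We have
$$\delta+\frac{v+o}2=\sum_im_i\big(\lfloor i^2/4\rfloor+\lceil i/2\rceil\big).$$
The coefficient of $m_i$ is even when $i$ is even. When $i=2r+1$, it is congruent to $r+1$ modulo $2$. Since $o$ is odd, the first sign in (3.3.1) equals $(-1)^{\sum_r r\,m_{2r+1}}=\epsilon$.

It remains to minimize $c(J)$. Each $J_a$ is admissible, with odd block $\{t_{2a},t_{2a}+1\}$. So the $J_a$ are distinct, and $M(J_a)=m_{t_{2a}}+1$.

Conversely, let $J$ be admissible. The blocks before its odd block contain an even number of the indices $t_b$. The first such index in the odd block is therefore of the form $t_{2a}$. After deleting it, every block contains an even number of the remaining indices. Each consecutive pair then lies in a single block, which means that $J\supseteq J_a$.

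Since $c(J)$ increases strictly under inclusion, the admissible sets minimizing $c(J)$ are exactly the $J_a$ with $c_a=c$. Summing (3.3.1) over them completes the proof. ∎

## 4. Tails of the distribution

### 4.1. The law of the invariants

Let $\lambda$ have at most $n$ nonzero parts, and put $\lambda_0'=n$. Let $\mu_n(\lambda)$ be the probability that $L_T$ has invariants $\lambda$.

**Lemma 4.1.1.** *We have*
$$\mu_n(\lambda)=q^{-d(\lambda)}\,\frac{(y^2)_n}{\prod_{j\ge0}(y)_{\lambda_j'-\lambda_{j+1}'}}.$$
*In particular, $\mu_n(\lambda)\le q^{-d(\lambda)}$.*

*Proof.* The number of hermitian forms on $\mathbb F_{q^2}^n$ whose radical has dimension $t$ is
$$\binom nt_{q^2}\frac{\#\mathrm{GL}_{n-t}(\mathbb F_{q^2})}{\#\mathrm U_{n-t}(\mathbb F_q)}.$$
Recall that $\#\mathrm{GL}_r(\mathbb F_{q^2})=q^{2r^2}(y^2)_r$ and $\#\mathrm U_r(\mathbb F_q)=q^{r^2}(y)_r$. Hence $T\bmod\varpi$ has corank $t$ with probability
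$$P(n,t)=q^{-t^2}\frac{(y^2)_n}{(y^2)_t\,(y)_{n-t}}.$$

Fix a reduction of corank $t$. After an integral change of basis, which preserves the measure, we may write
$$T=\begin{pmatrix}A&\varpi B\\ \varpi B^*&\varpi C\end{pmatrix}$$
with $A$ invertible over $O_F$. Then $T$ is equivalent to $A\oplus\varpi T'$, where $T'=C-\varpi B^*A^{-1}B$. For fixed $A$ and $B$, the matrix $T'$ is Haar distributed in $\operatorname{Herm}_t(O_F)$.

Iterating gives $\mu_n(\lambda)=\prod_{j\ge0}P(\lambda_j',\lambda_{j+1}')$, and this product telescopes to the stated formula. The inequality follows from (1.6.1). ∎

### 4.2. Proof of Theorem 1.3.1

*The upper bound.* Let $d_0$ be the least nonnegative integer with $e^{6\sqrt{d_0}}q^{d_0/4}\ge R$. Then $d_0\le1+4\log R/\log3$. By Theorem 1.2.1 (iii), the inequality $|I_n|\ge R$ forces $d(\lambda)\ge d_0$.

There are at most $e^{4\sqrt d}$ partitions with $d(\lambda)=d$. Using Lemma 4.1.1 and $\sqrt{d_0+k}\le\sqrt{d_0}+\sqrt k$, we obtain
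$$\mathbb P(|I_n|\ge R)\le\sum_{d\ge d_0}e^{4\sqrt d}q^{-d}\le C_0\,e^{4\sqrt{d_0}}q^{-d_0}\le C_0\,e^{28\sqrt{d_0}}R^{-4},$$
where $C_0=\sum_{k\ge0}e^{4\sqrt k}3^{-k}$. This has the required form.

*The lower bounds.* Let $a\ge1$ be minimal with $q^a\ge R$, so that $q^a\le qR$. For $\lambda=(a+1,a)$ we have $d=4a+1$, and (2.3.2) gives
$$\operatorname{Int}(L)=\sum_{k=0}^a(a+1-k)q^k\ge q^a .$$

For $\lambda=(a,a,1)$ we have $d=4a+5$. The coefficient $b_k(\lambda^\flat)$ equals $1$ for $k=0$ and $k=a+1$, and equals $1-q$ for $1\le k\le a$. Hence
$$\operatorname{Int}(L)=(a+1)-(q-1)\sum_{k=1}^a(a+1-k)q^k\le(a+1)-2q^a\le-q^a .$$

In both cases, the denominator in Lemma 4.1.1 has at most three factors different from $1$. By (1.6.1),
$$\mu_n(\lambda)\ge\tfrac78\big(\tfrac34\big)^3q^{-d}\ge\tfrac13q^{-d}.$$
Both lower bounds follow.

*Moments and the limit.* The criterion $s<4$ follows from the tail bounds and the identity
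$$\mathbb E|I_n|^s=s\int_0^\infty R^{s-1}\,\mathbb P(|I_n|\ge R)\,dR .$$

For fixed $\lambda$, the probability $\mu_n(\lambda)$ converges as $n\to\infty$, and the value of $I_n$ does not depend on $n$. For $0\le s<4$, the contribution of $\lambda$ to the $s$-th absolute moment is at most $e^{6s\sqrt d}q^{-(1-s/4)d}$. This bound is summable over all partitions, so dominated convergence finishes the proof. ∎

## 5. Mean values

### 5.1. A product formula

**Proposition 5.1.1.** *Write $v=\operatorname{val}(\det T)$. For $|X|,|Y|,|u|<q^{1/8}$, we have*
$$\mathbb E\big(\operatorname{Den}(X,L_T)\operatorname{Den}(Y,L_T)\,u^v\big)=\prod_{i=1}^n\frac{(1+y^i)(1-y^{n+i}XYu^2)}{(1+y^iu)(1-y^iXu)(1-y^iYu)(1+y^iXYu)}.$$
*As a sum over $\lambda$, the left side converges absolutely and uniformly in this region.*

*Proof.* By (2.4.1) and Lemma 4.1.1, the term indexed by $\lambda$ has absolute value at most $e^{10\sqrt d}q^{-d/8}$. This gives the convergence. It remains to prove the identity as a power series in $u$.

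Let $Q$ be prime and put $\Lambda_0=\mathbb Z_Q^n$. By Hermite normal form,
$$Z(U):=\sum_{\Lambda\subseteq\Lambda_0}U^{\ell(\Lambda_0/\Lambda)}=\prod_{i=0}^{n-1}(1-Q^iU)^{-1},$$
where $\Lambda$ runs over sublattices of finite index. Let $a_n(\lambda)$ count those with $\Lambda_0/\Lambda\simeq M_\lambda$. We claim that
$$\sum_\lambda a_n(\lambda)D_\lambda(z)D_\lambda(w)U^{|\lambda|}=\frac{Z(U)Z(zU)Z(wU)Z(zwU)}{Z(zwU^2)}.\tag{5.1.1}$$

Let $K(U_1,U_2)$ be the generating series, by colengths, of pairs of sublattices with $\Lambda_1+\Lambda_2=\Lambda_0$. Sorting all pairs by their sum gives
$$Z(U_1)Z(U_2)=Z(U_1U_2)\,K(U_1,U_2).$$

By duality, the left side of (5.1.1) counts triples $\Lambda,\Lambda_1,\Lambda_2\subseteq\Lambda_0$ with $\Lambda\subseteq\Lambda_1\cap\Lambda_2$, each with weight
$$U^{\ell(\Lambda_0/\Lambda)}z^{\ell(\Lambda_0/\Lambda_1)}w^{\ell(\Lambda_0/\Lambda_2)}.$$
Choose first $\Lambda_3=\Lambda_1+\Lambda_2$, then the pair $(\Lambda_1,\Lambda_2)$, and finally $\Lambda$. Since
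$$\ell\big(\Lambda_3/(\Lambda_1\cap\Lambda_2)\big)=\ell(\Lambda_3/\Lambda_1)+\ell(\Lambda_3/\Lambda_2),$$
the total is $Z(zwU)\,K(zU,wU)\,Z(U)$. This proves (5.1.1).

By duality again, $a_n(\lambda)$ is the number of subgroups of type $\lambda$ in $(\mathbb Z/Q^{\lambda_1})^n$. Formula (2.2.1) gives
$$a_n(\lambda)=Q^{n|\lambda|-d(\lambda)}\frac{(Q^{-1})_n}{\prod_{j\ge0}(Q^{-1})_{\lambda_j'-\lambda_{j+1}'}}.$$
Every coefficient in (5.1.1) is a polynomial in $Q$, so we may set $Q=-q$. Since $d(\lambda)\equiv|\lambda|\pmod2$, Lemma 4.1.1 becomes
$$\mu_n(\lambda)=(-y^n)^{|\lambda|}\,a_n(\lambda)\prod_{i=1}^n(1+y^i).$$
Now substitute $U=-y^nu$, $z=-X$ and $w=-Y$ in (5.1.1), and apply Proposition 2.3.1. ∎

### 5.2. Proof of Theorem 1.3.2

Set $Y=0$ in Proposition 5.1.1, apply $-\partial_X$ at $X=1$, and keep the part that is odd in $u$. Since $\operatorname{Den}(0,L)=1$, this gives
$$\mathbb E(I_nu^v)=\prod_{i=1}^n\frac{1+y^i}{1-y^{2i}u^2}\cdot\sum_{i=1}^n\frac{-y^iu}{1-y^{2i}u^2}.$$
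Taking $u=1$ gives the formula for the mean.

The product has nonnegative coefficients and a positive constant term. For odd $k$, the coefficient of $u^k$ in the sum is $\sum_{i=1}^n(-1)^{i-1}q^{-ik}$, which is positive. This proves the positivity of the conditional means.

For the second moment, put $G_T(s)=e^{-sv/2}\operatorname{Den}(e^s,L_T)$. By (b), we have $G_T(-s)=(-1)^vG_T(s)$. Together with (a), this shows that $I_n=-G_T'(0)$ for both parities of $v$.

Put $\sigma=(s+s')/2$ and $\tau=(s-s')/2$. Proposition 5.1.1 with $X=e^s$, $Y=e^{s'}$ and $u=e^{-\sigma}$ gives
$$\mathbb E\big(G_T(s)G_T(s')\big)=\prod_{i=1}^n\frac{(1+y^i)(1-y^{n+i})}{(1+y^ie^\sigma)(1+y^ie^{-\sigma})(1-y^ie^\tau)(1-y^ie^{-\tau})}.$$
Up to terms of order four, the right side equals
$$\frac{(y)_{2n}}{(y)_n^2(y^2)_n}\Big(1-\sigma^2\sum_{i=1}^n\frac{y^i}{(1+y^i)^2}+\tau^2\sum_{i=1}^n\frac{y^i}{(1-y^i)^2}\Big).$$
The coefficient of $ss'$ is $\mathbb E(I_n^2)$. Therefore
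$$\mathbb E(I_n^2)=\frac{(y)_{2n}}{(y)_n^2(y^2)_n}\sum_{i=1}^n\frac{-y^i(1+y^{2i})}{(1-y^{2i})^2},$$
which is the stated formula. ∎

## References

[Bu] L. M. Butler, *Subgroup lattices and symmetric functions*, Mem. Amer. Math. Soc. 112 (1994), no. 539.

[CHLZ] S. Cho, Q. He, C. Lee, Z. Zhang, *Arithmetic Siegel–Weil formulas for unitary Shimura varieties with Iwahori levels*, arXiv:2611.32570.

[CY] S. Cho, T. Yamauchi, *A reformulation of the Siegel series and intersection numbers*, Math. Ann. 377 (2020).

[FYZ] T. Feng, Z. Yun, W. Zhang, *Higher Siegel–Weil formula for unitary groups: the non-singular terms*, Invent. Math. 235 (2024).

[GT] F. Greer, S. Tayou, *Modularity of special cycles on Shimura varieties: a survey*, arXiv:2603.01251.

[HLSY] Q. He, C. Li, Y. Shi, T. Yang, *A proof of the Kudla–Rapoport conjecture for Krämer models*, Invent. Math. 234 (2023).

[Hi1] Y. Hironaka, *Local zeta functions on hermitian forms and its application to local densities*, J. Number Theory 71 (1998).

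[Hi2] Y. Hironaka, *Spherical functions on $U(2n)/(U(n)\times U(n))$ and hermitian Siegel series*, in *Geometry and Analysis of Automorphic Forms of Several Variables*, World Scientific, 2012.

[Ho] B. Howard, *Arithmetic Siegel–Weil for the spherical Hecke algebra*, arXiv:2609.13435.

[Ka1] H. Katsurada, *An explicit formula for Siegel series*, Amer. J. Math. 121 (1999).

[Ka2] H. Katsurada, *On the period of the Ikeda type lift for $U(m,m)$*, Math. Z. 286 (2017).

[KR] S. Kudla, M. Rapoport, *Special cycles on unitary Shimura varieties I. Unramified local theory*, Invent. Math. 184 (2011).

[Le] J. Lee, *Universality of the cokernels of random $p$-adic Hermitian matrices*, Trans. Amer. Math. Soc. 376 (2023).

[LL] C. Li, Y. Liu, *Chow groups and $L$-derivatives of automorphic motives for unitary groups*, Ann. of Math. 194 (2021).

[LZ] C. Li, W. Zhang, *Kudla–Rapoport cycles and derivatives of local densities*, J. Amer. Math. Soc. 35 (2022).

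[Li] Y. Liu, *Motivic generating functions and $L$-derivatives of cohomological automorphic representations*, arXiv:2611.10478.

[Te] U. Terstiege, *Intersections of special cycles on the Shimura variety for $\mathrm{GU}(1,2)$*, J. Reine Angew. Math. 684 (2013).
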